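\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\O{\Omega}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\l{\lambda}
\def\k{\kappa}
\def\s{\sigma}
\def\Pp{\mathcal{P}}
\def\Ss{\mathcal{S}}
\def\Nn{\mathcal{N}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Slow charging of heterogeneous porous media.\\ Convergence of two-phase Darcy flow to fill-and-spill dynamics and invasion percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the coupled, degenerate system of immiscible incompressible two-phase flow in dimension $d\ge2$, with gravity and with a capillary entry pressure depending on space. For a generic smooth medium, we prove that all weak solutions starting near a given steady state converge to one explicit evolution when the rate of oil supply tends to zero. In this evolution, the oil follows curves of steepest descent and fills traps, which then overflow through saddle points or merge. For a localized source, the traps are reached exactly in the order of invasion percolation on a weighted graph determined by the medium. Thus the ray-tracing, fill-and-spill and invasion percolation rules of basin modelling follow from Darcy's law. No smallness of the viscosity ratio or of the heterogeneity is assumed.
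\end{abstract}

\section{Presentation of the problem}

The migration of oil or carbon dioxide through the subsoil is computed in two very different ways. One can solve the two-phase Darcy equations. One can also discard them and apply geometric rules: follow the oil along rays, fill each trap up to its spill point \cite{Gus54}, and invade the medium through its weakest capillary barrier \cite{WW83,Car03,SEHR26}. These rules are expected to hold for slow flows, and the two approaches have been compared numerically \cite{PCMW12}. Our aim is to derive the rules from the equations.

\subsection{two-phase flow with a slow source}

Let $s$ be the oil saturation in a medium $\O$ of porosity $\phi$ and permeability $K$. The phase pressures are linked by
$$
p_o-p_w=P(x)+y,\qquad s=S(x,y),\qquad y\ge0,
$$
where $P$ is the entry pressure. Denoting the densities by $\rho_o,\rho_w$ and the gravity by $\mathbf g$, we set
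$$
w=p_w-\rho_w\mathbf g\cdot x,\qquad h=P+(\rho_w-\rho_o)\mathbf g\cdot x,\qquad c=h+y .
$$
The potential of the water is $w$ and that of the oil is $w+c$. We think of $h$ as a landscape in which the oil runs downhill. Adding a constant, we can suppose $h>0$.

Oil is supplied at a rate of order $\delta\in(0,1]$, and time is measured in units of $1/\delta$. With $\l(x,y)$ and $\mu(x,y)$ the mobilities of oil and water, the problem reads
\begin{equation}\label{Pd}\tag{$\mathcal P^\delta$}
\left\{\begin{array}{ll}
\delta\phi\,\partial_ts+\dv V_o=\delta f,\qquad& V_o=-\l K\nabla(w+c),\\
-\delta\phi\,\partial_ts+\dv V_w=0,& V_w=-\mu K\nabla w,\\
y=0,\quad w=0\quad\text{on }\partial\O .
\end{array}\right.
\end{equation}

We write $\ps{\xi}{\xi'}=K\xi\cdot\xi'$ and $b=-K\nabla h$. The \emph{ray} from $x$ is the forward orbit of $b$, stopped if it meets $\partial\O$. Exactly two orbits, called \emph{separatrices}, leave a nondegenerate critical point of $h$ of index one. Our assumptions are the following.
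\begin{itemize}
\item[(H1)] $\O\subset\R^d$, $d\ge2$, is a smooth bounded domain. The matrix $K$ is smooth, symmetric and positive definite on $\overline\O$. The functions $\phi(x)$, $1/\phi(x)$ and $f(x,t)$ are measurable, nonnegative and bounded.
\item[(H2)] $S$ is continuous on $\overline\O\times[0,\infty]$, with $S(x,0)=0$ and $S(x,\infty)=1$. For $0<y<\infty$, $\partial_yS$ is bounded, continuous and positive. The inverse $Y(x,\cdot)$ of $S(x,\cdot)$ satisfies $\sup_xY(x,\cdot)\in L^1(0,1)$. The mobility $\mu$ is bounded, continuous and positive on $\overline\O\times[0,\infty)$. The mobility $\l$ is continuous on $\overline\O\times[0,\infty]$, is $C^1$ for $y<\infty$, and for some $p>3/2$,
$$
\frac1C\le\frac{\l}{\min(y,1)^p}\le C,\qquad|\nabla_x\l|\le C\l,\qquad \frac{y\,\partial_y\l}{\l}\to p\ \text{ uniformly as }y\to0 .
$$
\item[(H3)] $h$ is smooth on $\overline\O$. Its critical points lie in $\O$, are nondegenerate and have distinct values. Each separatrix either stays in $\O$ and tends to a local minimum, or meets $\partial\O$ for the first time transversally.
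\end{itemize}
Assumption (H2) covers the Brooks--Corey laws with pore size index larger than one, for which $p=3$, and it allows quadratic relative permeabilities. Assumption (H3) is generic among smooth entry pressures (cf.\ \cite{Sma61}).

Each potential is controlled only where its phase is mobile. We therefore use an elementary substitute $q$ for the global pressure:
$$
M=1+\max h,\qquad \hat c=\min(c,M),\qquad\hat y=\hat c-h,\qquad q=w+(c-M)_+ .
$$

\begin{definition}[weak solution]\label{def:weak}
A weak solution of \eqref{Pd} on $(0,T)$ is a pair $y:\O\times(0,T)\to[0,\infty]$, $q\in L^2(0,T;H^1_0(\O))$ such that:
\begin{enumerate}
\item $s=S(x,y)\in C([0,T];L^1(\O))$, and $\min(y,L)^{1+p/2}\in L^2(0,T;H^1_0(\O))$ for all $L>0$;
\item $V_o=-\l K\nabla(q+\hat c)$, and there is $V_w\in L^2$ which vanishes on $\{y=\infty\}$ and equals $-\mu K\nabla w_L$ on $\{c<L\}$ for all $L>M$, where $w_L=q+\hat c-\min(c,L)$;
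\item the two conservation laws hold in the sense of distributions.
\end{enumerate}
\end{definition}

This is the regularity given by the natural energy estimate. The existence theory for two-phase flow goes back to \cite{KL84,AD85}. Here we take the solutions as given, and we use neither their uniqueness nor the way they were built.

\subsection{lakes, pools and the fill-and-spill flow}\label{sec:pools}

An \emph{equilibrium} is a Lipschitz function $\bar y\ge0$, vanishing on $\partial\O$, such that $h+\bar y$ is locally constant on $\{\bar y>0\}$. We identify it with $\bar s=S(x,\bar y)$. Since $|\nabla\bar y|\le|\nabla h|$, the equilibria form a compact set, on which the uniform convergence of $\bar y$ and the $L^1$ convergence of $\bar s$ are equivalent.

A connected component of $\{\bar y>0\}$ is called a \emph{lake}. It is a component of some set $\{h<\ell\}$, it contains a local minimum of $h$, and $\bar y=\ell-h$ on it. The equilibrium is \emph{interior} if the closures of its lakes lie in $\O$. In that case, consider the union of these closures and of all the local minima of $h$. Its connected components are the \emph{pools}. On a pool $Q$, the function $h+\bar y$ is a constant $\ell$, the \emph{level} of $Q$. The \emph{volume} of $Q$ is $\int_Q\phi\bar s$, so that a dry minimum is a pool of volume zero.

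By the Morse lemma, $\{h<\ell\}$ is connected near any point of $\{h=\ell\}\cap\O$, with two exceptions. It is empty near a minimum, and it consists of two cones near a saddle of index one. Each level carries at most one critical point. Hence there are two kinds of pools.
\begin{itemize}
\item A \emph{filling} pool is a component of $\{h\le\ell\}$.
\item A \emph{spilling} pool is the closure of one lake which contains exactly one of the two cones at a saddle $z$ with $h(z)=\ell$. We call $z$ the \emph{spill point}. The separatrix in the other cone is the \emph{outlet}.
\end{itemize}
An outlet ends on $\partial\O$ or in a pool of strictly lower level, because otherwise the second cone would be wet.

Raising the level of a spilling pool, however slightly, floods a fixed dry point of the second cone to a fixed depth. Therefore
\begin{equation}\label{eq:near}
\text{in an equilibrium close to $\bar s$, the level does not rise in any spilling pool of $\bar s$.}
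\end{equation}
In particular, the lakes of such an equilibrium lie near the pools of $\bar s$, and it is interior.

The stable manifolds of the critical points other than minima are negligible. So for almost every $x$, the ray from $x$ ends on $\partial\O$ or at a minimum. If this minimum lies in a spilling pool, we continue along the outlet of that pool, and we repeat. The finite family of arcs obtained in this way is the \emph{route} of $x$. It ends on $\partial\O$ or in a filling pool.

\begin{definition}[fill-and-spill flow]\label{def:fs}
Start from an interior equilibrium. Keep the spilling pools fixed, and raise the level of each filling pool $Q$ so that
$$
\frac{d}{dt}\operatorname{volume}(Q)=\int_{\{x\,:\,\text{the route of $x$ ends in $Q$}\}}f(x,t)\,dx .
$$
The routes do not change until some level reaches a new critical value of $h$. At that time, recompute the pools and the routes, and begin a new stage.
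\end{definition}

The volume of a filling pool is a continuous increasing function of its level, and there are finitely many stages. The definition thus gives a unique continuous curve $\bar s(t)$, up to the first time $T_*\in(0,\infty]$ at which a pool touches $\partial\O$. For instance, $T_*=\infty$ if $\O$ is strictly convex and $P$ is constant near $\partial\O$. We denote by $\gamma(x,t)$ the route of $x$ at time $t$.

\subsection{capillarity depending on space and the slow limit}

The effect of a variable entry pressure is well understood in one dimension, where the system reduces to a scalar equation with a comparison principle. Oil trapping was analysed by Bertsch, Dal Passo and van Duijn \cite{BDD03}. Canc\`es \cite{C1,C2} let the capillary pressure tend to a function of space only, and showed that a rock interface either selects the optimal entropy solution or traps the oil, according to its orientation. General capillary curves were treated in \cite{AC13}. In several dimensions, existence with rock interfaces is proved in \cite{CP12}, and the large-time behaviour of related scalar equations is studied in \cite{CFG}.

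The closest earlier work on the limit $\delta\to0$ concerns water on a landscape. Prigozhin \cite{Pri94} and Barrett and Prigozhin \cite{BP14} describe lakes and rivers by a quasi-variational inequality. Dorfman and Evans \cite{DE09} obtain lakes and rivers as a singular limit of a scalar diffusion equation; to our knowledge their rigorous results are one-dimensional. Discrete forms of Definition~\ref{def:fs} are used in hydrology \cite{BCW21}. We know of no earlier derivation of these rules from the two-phase Darcy system.

Our main result, Theorem~\ref{th:main}, is the following.
\begin{center}
\emph{As $\delta\to0$, the saturation converges to the fill-and-spill flow, in $L^1(\O)$ and uniformly in time,\\ and the oil flux on dry land converges to the flux carried by the routes.}
\end{center}
Corollary~\ref{cor:IP} identifies the order of filling with invasion percolation. Corollary~\ref{cor:eps} treats a capillary pressure depending only on space, in the spirit of \cite{C1,C2}.

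We have no comparison principle for the coupled system. Moreover, the energy does not protect a full trap: moving a small volume $v$ over the spill point costs $O(v^2)$ in the trap and releases an amount of order $v$ downstream. The water displaced by the overflow could therefore conceivably sustain a siphon and empty the trap in a very short time. Most of the work goes into excluding this.

The scope of the result is as follows. Rock interfaces are represented by smooth transition layers of arbitrary steepness, and jumps of $P$ are reached only through a further limit. The water remains mobile at finite capillary pressure, so we obtain invasion percolation without trapping of water. We give no rate of convergence for the saturation.

\subsection{organization of the paper}

Section~\ref{sec:est} contains estimates on \eqref{Pd} which are uniform in $\delta$. It ends with the stability of every interior equilibrium. In Section~\ref{sec:conv} we deduce compactness, identify the limit by following the oil flux along the orbits of $b$, and prove the main result and its corollaries.

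\section{The problems at positive rate}\label{sec:est}

The letters $C$ and $\beta$ denote positive constants, respectively large and small, which never depend on $\delta$ or on the solution. We write $\|\cdot\|$ for the norm of $L^1(\O)$. We extend $h$ and $K$ smoothly to a neighbourhood of $\overline\O$, and $y$ by zero.

\subsection{test functions depending on the solution}

The gradient of $\min(y,L)$ is defined a.e.\ on $\{y>0\}$, and $V_o=0$ elsewhere. By Definition~\ref{def:weak}, the product $|V_o|\,|\nabla\min(y,L)|$ is integrable.

\begin{lemma}\label{lem:chain}
Let $\theta(x,c)$ be Lipschitz on $\{x\in\overline\O,\ c\ge h(x)\}$, independent of $c$ for large $c$, and either nondecreasing or nonincreasing in $c$. Set $\Theta(x,s)=\int_0^s\theta(x,h+Y(x,v))\,dv$. If $\theta$ vanishes for $x$ near $\partial\O$, then for $t_0<t_1$,
\begin{equation}\label{eq:chain}
\Big[\int_\O\phi\,\Theta(x,s)\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int_\O\Big(\frac1\delta V_o\cdot\nabla[\theta(x,c)]+f\,\theta(x,c)\Big).
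\end{equation}
If $\theta$ is nonnegative and nondecreasing in $c$, the inequality $\le$ holds with no condition near $\partial\O$.
\end{lemma}

\begin{proof}
When $\theta(x,c)\in L^2(0,T;H^1_0)$, \eqref{eq:chain} is the chain rule of Alt and Luckhaus \cite{AL83}. Indeed, $\Theta(x,s(t+\tau))-\Theta(x,s(t))$ lies between the products of $s(t+\tau)-s(t)$ with $\theta(x,c(t))$ and with $\theta(x,c(t+\tau))$. One divides by $\tau$ and uses $\phi\,\partial_ts\in L^2(0,T;H^{-1})$.

For the first assertion, apply this to $\theta(x,\max(c,h+\eta))$, whose gradient is bounded on $\{y\le\eta\}$, and let $\eta\to0$. For the second, apply it to $\theta\chi_\eta(y)$, with $\chi_\eta(y)=\min(1,(y/\eta-1)_+)$. The additional term is
$$
-\theta\chi_\eta'(y)\,\l\ps{\nabla q+\nabla h+\nabla y}{\nabla y}\le C\eta^{p-1}|\nabla(q+h)|^2 ,
$$
and $f\theta\chi_\eta\le f\theta$. Again we let $\eta\to0$.
\end{proof}

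\subsection{the energy estimate}

A \emph{state} is a pair $(y,q)$ of functions of $x$ with $\hat y^{1+p/2}$ and $q$ in $H^1_0(\O)$. Its energy and its dissipation are
$$
E(s)=\int_\O\phi\int_0^s\big(h+Y(x,v)\big)\,dv\,dx,\qquad D=\int_\O\big(\hat y^p|\nabla\hat c|^2+|\nabla q|^2\big).
$$
By (H2), $E$ is bounded and is continuous on $L^1$. Also $\l\le C\hat y^p$, so $\int|V_o|^2\le CD$.

\begin{proposition}\label{prop:energy}
There is $\beta_0>0$ such that every weak solution satisfies, for $t_0<t_1$,
\begin{equation}\label{eq:energy}
E(s(t_1))+\frac{\beta_0}\delta\int_{t_0}^{t_1}D\,dt\le E(s(t_0))+C(t_1-t_0).
\end{equation}
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:chain} with $\theta=\min(c,L)$, and add the equation $\dv(V_o+V_w)=\delta f$ tested with $w_L/\delta$. The integrand on the right becomes
$$
\delta^{-1}\big(V_o\cdot\nabla(q+\hat c)+V_w\cdot\nabla w_L\big)+f\,(q+\hat c).
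$$
On $\{c\ge L\}$ we have $\nabla w_L=\nabla q$, and the integral of $|V_w||\nabla q|$ over this set tends to $0$ as $L\to\infty$. On $\{M\le c<L\}$ the water term is nonpositive. In the limit we thus control
$$
\l|\nabla(q+\hat c)|^2+\one_{c<M}\,\mu|\nabla q|^2 .
$$
On $\{c<M\}$, $\mu$ is bounded below. On $\{c\ge M\}$, $\l$ is bounded below and $\nabla\hat c=0$. So the integral of this expression dominates $\beta D$. The term $\int fq$ is absorbed by the Poincar\'e and Young inequalities.
\end{proof}

The water equation will not be used again.

\begin{lemma}\label{lem:rest}
A sequence of states with $D\to0$ has a subsequence along which $s$ converges in $L^1(\O)$ to an equilibrium.
\end{lemma}

\begin{proof}
With $k=p/2$, we have $\nabla\hat y^{k+1}+(k+1)\hat y^k\nabla h=(k+1)\hat y^k\nabla\hat c\to0$ in $L^2$. Hence a subsequence of $\hat y^{k+1}$ converges in $H^1_0$ to some $\bar y^{k+1}$, and $\nabla(\bar y-\eta)_+=-\one_{\bar y>\eta}\nabla h$ for all $\eta>0$. So $\bar y$ is an equilibrium. Since $h+\bar y\le\max h<M$, the measure of $\{y\neq\hat y\}$ tends to $0$.
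\end{proof}

\subsection{the flux on dry land}

Until the end of this section we fix an interior equilibrium $\bar s$. For a quantity $X$ depending on the state, we write $X=O(D)$ if $|X|\le CD$ whenever $\|s-\bar s\|$ is small enough. We write $X=o(D)$ if the constant can be taken to tend to $0$ with $\|s-\bar s\|$. Note that $\hat y\to\bar y$ in measure as $s\to\bar s$.

We shall often use the following consequence of the H\"older and Sobolev--Poincar\'e inequalities. Let $U$ be a bounded Lipschitz domain. Let $v\in H^1(U)$ be uniformly bounded, vanish on at least half of $U$, and tend to $0$ in measure as $s\to\bar s$. Then
\begin{equation}\label{eq:sob}
\int_U|\nabla v|^2=O(D)\quad\Longrightarrow\quad\int_U|v|^k=o(D)\quad\text{for every }k>2 .
\end{equation}

\begin{lemma}\label{lem:dry}
Let $A\subset\overline\O$ be a compact set containing no critical point and meeting no pool of $\bar s$. Then $\int_A\hat y^p=O(D)$. For every vector field $\Phi\in C^1(\overline\O)$ supported in $A$,
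\begin{equation}\label{eq:dry}
\int_\O V_o\cdot\Phi=\int_\O\l(x,\hat y)\,b\cdot\Phi+o(D).
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for every compact $A'$ away from the pools and every $\eta>0$,
\begin{equation}\label{eq:blob}
|A'\cap\{\hat y>\eta\}|=o(D).
\end{equation}
Cover $A'$ by balls which avoid the pools and on each of which $h$ is within $\eta/4$ of a constant $h_0$. On such a ball let $v=(\hat c-h_0-\eta/2)_+$. This function vanishes where $\hat y\le\eta/4$, so $\int|\nabla v|^2=O(D)$. It exceeds $\eta/4$ where $\hat y>\eta$. Thus \eqref{eq:blob} follows from \eqref{eq:sob}.

Now let $x_0\in A$. Choose a ball $B(x_0,3\rho)$ at positive distance from the pools, a unit vector $\mathbf n$ and $\beta>0$ such that $\mathbf n\cdot\nabla h\ge2\beta$ on the ball. Put
$$
v=\big(\hat y-\beta(|x-x_0|-\rho)_+\big)_+ .
$$
On $\{v>0\}$ we have $\mathbf n\cdot\nabla\hat c\ge\mathbf n\cdot\nabla v+\beta$. Multiply by $\zeta v^p$, where $\zeta$ is a cut-off function supported in the ball and equal to $1$ on $B(x_0,2\rho)$. After an integration by parts,
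$$
\beta\int\zeta v^p\le D^{1/2}\Big(\int\zeta v^p\Big)^{1/2}+C\,|B(x_0,3\rho)\cap\{\hat y>\beta\rho\}| .
$$
Since $v=\hat y$ on $B(x_0,\rho)$, a finite covering gives $\int_A\hat y^p=O(D)$. Splitting the integral at $\hat y=\eta$ and using \eqref{eq:blob}, we then obtain $\int_A\hat y^{p+1}=o(D)$.

Finally, let $\mathcal B(x,y)=\int_0^y\l(x,v)\,dv$. Since $\nabla\hat c=0$ where $y\neq\hat y$,
$$
V_o=\l(x,\hat y)\,b-K\nabla[\mathcal B(x,\hat y)]+K(\nabla_x\mathcal B)(x,\hat y)-\l K\nabla q .
$$
Tested with $\Phi$, the two middle terms are bounded by $C\int_A\hat y^{p+1}$. The last one is bounded by $CD^{1/2}(\int_A\hat y^{2p})^{1/2}$.
\end{proof}

\subsection{a pool does not drain}

We attach to each pool a functional which measures its gain of oil. As with the adapted entropies of \cite{AP05,C1}, it is built around a steady state. Near a spill point it has to be singular.

\begin{proposition}\label{prop:pool}
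Let $Q$ be a pool of $\bar s$ of level $\ell$, and let $\vartheta>0$. There are $r>0$ and a function $\psi(x,c)\in[0,1]$, supported in an arbitrarily small neighbourhood of $Q$, such that
\begin{equation}\label{eq:psi}
\psi=1\ \text{ if $x$ is in a lake of $Q$ and $c\le\ell$},\qquad\psi=0\ \text{ if $x\notin Q$ and $h(x)<\ell$},
\end{equation}
and such that the functional $G_Q(s)=\int_\O\phi\int_{\bar s}^s\psi(x,h+Y(x,v))\,dv\,dx$ has the following property. If a weak solution satisfies $\|s(t)-\bar s\|\le r$ on $[t_0,t_1]$, then
\begin{equation}\label{eq:G}
G_Q(s(t_1))\ge-|G_Q(s(t_0))|-\frac\vartheta\delta\int_{t_0}^{t_1}D\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $Q$ is filling. For small $\eta$, the component of $\{h<\ell+3\eta\}$ containing $Q$ is a small neighbourhood of $Q$, with no critical point outside $Q$. On it, take for $\psi$ a smooth nonincreasing function of $h$, equal to $1$ for $h\le\ell+\eta$ and to $0$ for $h\ge\ell+2\eta$. Then $b\cdot\nabla\psi\ge0$, and \eqref{eq:G} follows from \eqref{eq:chain} and \eqref{eq:dry}.

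Suppose now that $Q=\overline\Lambda$ is spilling, with spill point $z$. We set
$$
e=\ell-h,\qquad u=\hat c-\ell,\qquad\text{so that}\quad\hat y=e+u .
$$
Since $p>3/2$, we can fix $m$ such that
\begin{equation}\label{eq:m}
1<\frac{2p}3<m<p-\frac12 .
\end{equation}

\emph{Step 1: the test function.} Take linear coordinates $X$ centred at $z$, in which $K(z)$ is a multiple of the identity and
$$
e=X_1^2-\sum_{j\ge2}a_jX_j^2+O(|X|^3),\qquad a_j>0,
$$
with $\Lambda$ locally on the side $X_1>0$. There is a smooth function $\s$, equal to $X_1$ near $z$, such that $\s>0$ and $\ps{\nabla\s}{\nabla e}>0$ on $\partial\Lambda\setminus\{z\}$. To build it, extend $X_1$ from a small ball around $z$ to a function which is positive on $\partial\Lambda\setminus\{z\}$. Then add a large multiple of $(1-\chi)e$, where $\chi$ is a cut-off function supported in that ball and equal to $1$ near $z$.

Fix a neighbourhood $\mathcal O$ of $\partial\Lambda$ on whose closure $\{\s\ge0,\ e\ge0\}$ coincides with $\overline\Lambda$. For small $\k,\eta>0$, let
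$$
\omega=\k\s^2,\qquad\Ss=\{x\in\mathcal O:\ \s>0,\ -\omega<e<2\eta\},\qquad g(x,u)=\min\big(1,(u_+/\omega)^m\big).
$$
The set $\overline\Ss$ shrinks to $\partial\Lambda$ as $\k,\eta\to0$, and $|X|\le C\s$ on $\Ss$ near $z$. Let $\zeta\in[0,1]$ be a smooth function of $e$, equal to $1$ for $e\le\eta$ and to $0$ for $e\ge2\eta$. We define
$$
\psi=1-\zeta g\ \text{ on }\Ss,\qquad\psi=1\ \text{ on }\Lambda\setminus\Ss,\qquad\psi=0\ \text{ elsewhere}.
$$
This function satisfies \eqref{eq:psi} and is nonincreasing in $c$. On $\{c\ge h\}$ it is Lipschitz away from $x=z$, because $u\ge-e\ge\omega$ wherever $e\le-\omega$.

In Steps 2 and 3, the constants $C$ and $\beta$ do not depend on the small numbers $\k$ and $\eta$.

\emph{Step 2: a differential inequality.} For $x\in\Ss$ and $0\le v\le\omega$, we have
\begin{gather}
e+v\le C\s^2,\qquad\beta\s\le\ps{\nabla\s}{\nabla e}\le C\s,\label{eq:geo1}\\
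p\,\s\ps{\nabla\s}{\nabla e}-(2m+1)(e+v)\ps{\nabla\s}{\nabla\s}\ge\beta\s^2.\label{eq:geo2}
\end{gather}
Near $z$, this follows from $2p>2m+1$ and from
$$
\ps{\nabla\s}{\nabla e}=(2+O(\s))\,\s\ps{\nabla\s}{\nabla\s},\qquad e+v\le(1+\k+O(\s))\,\s^2 .
$$
Away from $z$, both $\s$ and $\ps{\nabla\s}{\nabla e}$ are bounded below, while $e+v\le2\eta+C\k$.

Extend $\l$ by zero to $y<0$. Where $e+v>0$, the divergence of $\l(x,e+v)\s^{-2m-1}K\nabla\s$ at fixed $v$ equals
$$
\frac{\l\,\s^{-2m-2}}{e+v}\Big(\frac{(e+v)\partial_y\l}{\l}\,\s\ps{\nabla\s}{\nabla e}-(2m+1)(e+v)\ps{\nabla\s}{\nabla\s}+O\big(\s(e+v)\big)\Big).
$$
Here $e+v$ is small, and $\s(e+v)\le C\s^2\sqrt{e+v}$. By (H2) and \eqref{eq:geo2}, we obtain
\begin{equation}\label{eq:div}
\dv\big(\l(x,e+v)\,\s^{-2m-1}K\nabla\s\big)\ge\beta\,\s^{-2m}(e+v)_+^{p-1}.
\end{equation}

\emph{Step 3: the flux across the shore.} We use \eqref{eq:div} as in the classical proof of Hardy's inequality. On $\Ss$, define
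$$
N_0(x,\tau)=\frac{2m}\s\Big(\int_0^\tau\l(x,e+v)\,(v/\omega)^m\,dv\Big)K\nabla\s,\qquad N=N_0\big(x,\min(u_+,\omega)\big).
$$
The field $N$ is bounded, is $W^{1,1}$ away from $z$, and vanishes where $e=-\omega$.

On $\{0<u<\omega\}$ we have $\partial_ug=mg/u$ and $\nabla_xg=-2mg\nabla\s/\s$. Hence $\partial_\tau N_0(x,u)=-\l K\nabla_xg$. By \eqref{eq:div}, $\dv_xN_0\ge0$ everywhere. On $\{0<u<\omega\}$, keeping only $v\ge u-\frac12\min(u,\hat y)$ in the integral and using \eqref{eq:geo1}, we get the stronger bound
$$
\dv_xN_0(x,u)\ge\beta g\,\hat y^{p-1}\min(u,\hat y)=\frac{\beta g\,\hat y^pu}{\max(u,\hat y)}\ge\frac{\beta\l gu}{\s^2}.
$$
Consequently, on this set,
\begin{align*}
-V_o\cdot\nabla[g]+\dv N
&=\l\,\partial_ug\,\ps{\nabla q+\nabla u}{\nabla u}+\l\ps{\nabla q}{\nabla_xg}+\dv_xN_0\\
&\ge-C\frac{\l g}u|\nabla q|^2-C\frac{\l g}\s|\nabla q|+\frac{\beta\l gu}{\s^2}
\ \ge\ -C\frac{\l g}u|\nabla q|^2 .
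\end{align*}
On the rest of $\Ss$, the left-hand side is nonnegative, because $\nabla[g]=0$ and $\partial_\tau N_0\cdot\nabla\omega\ge0$.

The remaining term is the coupling with the water. It is small because the oil is almost immobile along the shore. Indeed, on $\{0<u<\omega\}$,
$$
\frac{\l g}u\le C\,\frac{(e_++\omega)^p}\omega\le C\Big(\frac{\eta^{p-1}}\k+\k^{p-1}\Big).
$$
We fix $\k$, and then $\eta$, so small that $-V_o\cdot\nabla[g]+\dv N\ge-\frac\vartheta2|\nabla q|^2$ on $\Ss$. From now on the constants may depend on $\k$ and $\eta$.

Let $U$ be a connected Lipschitz open set with $\Lambda\cap\{e\ge\eta\}\subset U$ and $\overline U\subset\Lambda$, and put
$$
I=\int_Uu_+^{m+1}.
$$
On the support of $\nabla\zeta$ we have $g\le Cu_+^m$ and $|N|\le Cu_+^{m+1}$.

Apply \eqref{eq:chain} to $\chi_n\psi$, where the cut-off function $\chi_n$ vanishes on $B(z,1/n)$ and equals $1$ outside $B(z,2/n)$. Insert the pointwise inequality above, and integrate $\chi_n\zeta\dv N$ by parts. Since $d\ge2$, the gradients $\nabla\chi_n$ can be taken bounded in $L^2$. Their supports shrink to $z$, so the terms containing them tend to $0$. As $f\psi\ge0$ and $u_+^{2m}\le Cu_+^{m+1}$, we obtain on any time interval $[t,t']$
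\begin{equation}\label{eq:GI}
\big[G_Q(s)\big]_t^{t'}\ge-\frac1\delta\int_t^{t'}\Big(\frac\vartheta2D+C\sqrt{DI}+CI\Big).
\end{equation}

\emph{Step 4: $I=o(D)$ for the states with $G_Q(s)\le0$.} In words, a lake which has lost oil cannot stand much above its spill point. Let $\eta_0=\frac12\inf_Ue$ and $\tilde u=\max(u,-\eta_0)$. Then $\int_U|\nabla\tilde u|^2\le CD$. Let $a$ be a median of $\tilde u$ on $U$. It tends to $0$ as $s\to\bar s$. If $a\le0$, the claim is \eqref{eq:sob} for $v=u_+$.

Assume that $a>0$, and write $u_-=\max(-u,0)$. By Poincar\'e's inequality,
\begin{equation}\label{eq:poinc}
\int_Uu_-\le C\int_U|\tilde u-a|\le C\sqrt D .
\end{equation}
Let $B$ be a ball in $\Lambda\cap\{e>2\eta\}$, where $\psi=1$. The condition $G_Q(s)\le0$ gives $\int_B\phi(s-\bar s)_+\le\int_\Lambda\phi(\bar s-s)_+$. By (H2), $\int_Bu_+\le C\int_\Lambda u_-$, and so
\begin{equation}\label{eq:a}
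a\le C\int_\Lambda u_-+C\sqrt D .
\end{equation}

It remains to bound $u_-$ up to the shore, where $D$ degenerates. With $k=p/2>3/4$, set on $\Lambda$
$$
Z=\frac{(e^{k+1}-\hat y^{k+1})_+}{k+1},\qquad H=(e^k-\hat y^k)_+ .
$$
Then $\nabla Z=H\nabla e-\one_{u<0}\,\hat y^k\nabla u$ and $Z\le eH/k$. Also $H$ is comparable to $e^{k-1}u_-$. Since $Z\le e^{k+1}$, the field $e^{-1/4}ZK\nabla\s$ belongs to $W_0^{1,1}(\Lambda)$. The integral of its divergence is zero, that is,
$$
\int_\Lambda e^{-1/4}\Big(\big(H-\tfrac Z{4e}\big)\ps{\nabla\s}{\nabla e}+Z\dv(K\nabla\s)\Big)=\int_{\Lambda\cap\{u<0\}}e^{-1/4}\hat y^k\ps{\nabla\s}{\nabla u}.
$$
By the Morse lemma and $d\ge2$, the function $e^{-1/2}$ is integrable on $\Lambda$. So the right-hand side is at most $C\sqrt D$. On the left, the contribution of $U$ is controlled by \eqref{eq:poinc}. On $\Lambda\setminus U$ we have $e<\eta$, $H-Z/(4e)\ge2H/3$, and $\ps{\nabla\s}{\nabla e}\ge\beta\sqrt e$ by \eqref{eq:geo1}. If $\eta$ has been chosen small enough, the integrand there is at least $\beta e^{1/4}H$. Therefore
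$$
\int_\Lambda e^{k-3/4}u_-\le C\sqrt D .
$$
We split $\Lambda$ at $e=\tau$, use $u_-\le e\le\tau^{3/2}e^{-1/2}$ on $\{e<\tau\}$, and optimize in $\tau$:
$$
\int_\Lambda u_-\le C\inf_{\tau>0}\big(\tau^{3/2}+\tau^{3/4-k}\sqrt D\big)\le CD^{3/(2p+3)} .
$$
Since $a$ is bounded and $3/(2p+3)<1/2$, \eqref{eq:a} gives $a^{1+2p/3}\le CD$. By \eqref{eq:m}, $a^{m+1}=o(D)$. Moreover $\int_U(u-a)_+^{m+1}=o(D)$ by \eqref{eq:sob}. Hence $I=o(D)$.

\emph{Step 5: conclusion.} Choose $r$ so that $C\sqrt{DI}+CI\le\vartheta D/2$ for all states with $\|s-\bar s\|\le r$ and $G_Q(s)\le0$. If $G_Q(s(t_1))\ge0$, there is nothing to prove. Otherwise, apply \eqref{eq:GI} on the largest interval $[t,t_1]\subset[t_0,t_1]$ on which $G_Q(s)\le0$.
\end{proof}

\subsection{stability of the steady solutions}

\begin{proposition}\label{prop:stab}
Let $\bar s$ be an interior equilibrium and $\rho>0$. There is $r>0$ such that, for every $\delta\in(0,1]$ and every weak solution,
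$$
\|s(t_0)-\bar s\|\le r\quad\Longrightarrow\quad\|s(t)-\bar s\|\le\rho\quad\text{for }t_0\le t\le t_0+r .
$$
\end{proposition}

\begin{proof}
Let $R(s)=\int_\O\phi\int_{\bar s}^s(Y(x,v)-\bar y)\,dv\,dx\ge0$. Since $Y(x,\cdot)$ is increasing, $R(s)\to0$ implies $\|s-\bar s\|\to0$.

Denote by $\ell_Q>0$ the level of a pool $Q$. Apply Proposition~\ref{prop:pool} to every pool, with $\vartheta=\beta_0/(1+\sum_Q\ell_Q)$ and with functions $\psi_Q$ having disjoint supports. We claim that
$$
R(s)\le E(s)-E(\bar s)-\sum_Q\ell_QG_Q(s).
$$
Indeed, the difference of the two sides is $\int\phi\int_{\bar s}^s(h+\bar y-\sum_Q\ell_Q\psi_Q)\,dv\,dx$. By \eqref{eq:psi} and $h>0$, the integrand vanishes for $v<\bar s$ and is nonnegative for $v>\bar s$.

We can suppose that $\rho$ is smaller than the radii given by Proposition~\ref{prop:pool}. As long as $\|s-\bar s\|\le\rho$, the dissipation in \eqref{eq:energy} absorbs the errors in \eqref{eq:G}, and
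$$
R(s(t))\le E(s(t_0))-E(\bar s)+\sum_Q\ell_Q|G_Q(s(t_0))|+C(t-t_0).
$$
The right-hand side is as small as we like if $r$ is small. Since $s$ is continuous in time, $\|s(t)-\bar s\|$ cannot reach $\rho$.
\end{proof}

\section{Convergence toward the fill-and-spill flow}\label{sec:conv}

\subsection{compactness}

The following property is what survives of the oil equation in the limit.

\begin{definition}[balanced curve]\label{def:bal}
A continuous curve $\tilde s(t)$ of interior equilibria is balanced if the following holds. Let $t_0<t_1$ and $F=\int_{t_0}^{t_1}f\,dt$. Let $\Pp\subset\O$ be a compact set containing the critical points and the pools of $\tilde s(t)$ for all $t\in[t_0,t_1]$. Then there is a nonnegative Radon measure $\nu$ on $\overline\O\setminus\Pp$ such that
\begin{equation}\label{eq:bal}
\int_\O\phi\,\big(\tilde s(t_1)-\tilde s(t_0)\big)\,\xi\le\int_\O F\xi+\int b\cdot\nabla\xi\,d\nu
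\end{equation}
for all nonnegative $\xi\in C^2(\overline\O)$ which are locally constant near $\Pp$, with equality if $\xi$ vanishes near $\partial\O$.
\end{definition}

\begin{proposition}\label{prop:comp}
Let $s^\delta$ be weak solutions such that $s^\delta(t_*)$ tends to an interior equilibrium. There is $r>0$ such that every sequence $\delta\to0$ has a subsequence along which $s^\delta$ converges in $C([t_*,t_*+r];L^1(\O))$ to a balanced curve.
\end{proposition}

\begin{proof}
Choose $\rho$ so that the equilibria at distance at most $\rho$ from $\lim s^\delta(t_*)$ are interior. They form a compact set $\mathcal K$. By Proposition~\ref{prop:stab}, for small $\delta$ the solution stays within distance $\rho$ of $\lim s^\delta(t_*)$ on an interval $[t_*,t_*+r]$.

By \eqref{eq:energy}, $D\le\sqrt\delta$ outside a set of times of measure $C\sqrt\delta$. At the times where this holds, $\operatorname{dist}(s^\delta(t),\mathcal K)$ tends to $0$ uniformly, by Lemma~\ref{lem:rest}. The same is true at $t=t_*$.

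Now apply Proposition~\ref{prop:stab} on a finite covering of $\mathcal K$. For every $\rho'>0$ we obtain $r'>0$ such that
$$
\operatorname{dist}(s^\delta(t),\mathcal K)\le r'\quad\Longrightarrow\quad\|s^\delta(t')-s^\delta(t)\|\le\rho'\quad\text{for }t\le t'\le t+r'.
$$
Hence $s^\delta$ approaches $\mathcal K$ uniformly at all times and is asymptotically equicontinuous. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a continuous curve $\tilde s$ in $\mathcal K$.

Let $t_0,t_1,\Pp$ be as in Definition~\ref{def:bal}. Since $\tilde s([t_0,t_1])$ is compact, the estimates of Lemma~\ref{lem:dry} hold uniformly in $t\in[t_0,t_1]$ as $\delta\to0$, on each compact subset of $\overline\O\setminus\Pp$. As $\delta^{-1}\int D\,dt$ is bounded, the measures $\delta^{-1}\int_{t_0}^{t_1}\l(x,\hat y^\delta)\,dt$ are locally bounded there. Along a further subsequence they converge to some $\nu$, and \eqref{eq:dry} gives
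\begin{equation}\label{eq:fluxnu}
\frac1\delta\int_{t_0}^{t_1}\!\!\int_\O V_o^\delta\cdot\Phi\to\int b\cdot\Phi\,d\nu
\end{equation}
for every $\Phi\in C^1(\overline\O)$ vanishing near $\Pp$. Lemma~\ref{lem:chain} with $\theta=\xi(x)$ then yields \eqref{eq:bal}.
\end{proof}

\subsection{identification of the limit}

\begin{proposition}\label{prop:id}
Every balanced curve is a fill-and-spill flow. Suppose moreover that $t_0$ and $t_1$ belong to the same stage, and that $\Pp$ consists of the critical points and of the pools at time $t_1$. Then, for continuous $\Phi$ vanishing near $\Pp$,
\begin{equation}\label{eq:nu}
\int b\cdot\Phi\,d\nu=\int_\O F(x)\Big(\int_{\gamma(x,t_0)}\Phi\cdot dl\Big)dx .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the levels do not decrease.} The level of the pool containing a given minimum is a continuous function of time. Consider a time at which it is not a critical value. On a short interval around that time, the pool is filling and its boundary stays in a thin regular layer. Let $\xi$ be equal to $1$ near all these pools, and fall to $0$ just outside them as a nonincreasing function of $h$. Then $b\cdot\nabla\xi\ge0$. The equality in \eqref{eq:bal} shows that the volume, and so the level, is nondecreasing on this interval. Finally, a continuous function which is locally nondecreasing whenever it avoids a finite set of values is nondecreasing.

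Fix $t_0$, and let $t_1>t_0$ be close to it. By monotonicity and \eqref{eq:near}, the spilling pools do not change on $[t_0,t_1]$. The filling pools remain filling and keep the same minima. So the routes do not change, and this is all that the next steps require of $[t_0,t_1]$. Let $\Pp$ be as in the statement. We call its components \emph{nodes}: they are the pools and the critical points lying outside the pools.

\emph{Step 2: the flux along an orbit.} Let $\O'$ be an open neighbourhood of $\overline\O$ whose closure contains no new critical point. By (H3), we can take it so thin that the separatrices which reach $\partial\O$ leave $\O'$ without returning to $\overline\O$. Extend $\nu$ and $F$ by zero. By \eqref{eq:bal},
$$
\dv(\nu b)=F-\nu'\quad\text{in }\O'\setminus\Pp,
$$
where $\nu'$ is a nonnegative measure carried by $\partial\O$.

The function $h$ decreases strictly along the maximal orbits of $b$ in $\O'\setminus\Pp$. We can therefore label each orbit by its intersection with the first level set that it crosses in a fixed enumeration of the rational levels. Disintegrate $\nu$, $F$ and $\nu'$ with respect to a common measure $\pi$ on these labels. In flow coordinates $b=\partial_\tau$. So on $\pi$-almost every orbit, $\nu$ has a density $J(\tau)\ge0$ of locally bounded variation, $F$ has a density $F^\sharp(\tau)\ge0$, and
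\begin{equation}\label{eq:ode}
J'\le F^\sharp\ \text{ everywhere},\qquad J'=F^\sharp\ \text{ in }\O,\qquad J=0\ \text{ outside }\overline\O .
\end{equation}
The pools are forward invariant, so an orbit starts either on $\partial\O'$ or at a critical point. In both cases $J$ has a limit $J_0\ge0$ at the start, and $J_0=0$ in the first case. The only orbits starting from a pool are the outlets.

For a node $\Nn$, let $\mathrm{Out}(\Nn)$ be the integral of $J_0$ over the orbits starting from $\Nn$. Let $\mathrm{In}(\Nn)$ be the integral of the final value of $J$ over the orbits ending at $\Nn$. Use in \eqref{eq:bal} a function $\xi$ equal to $1$ near $\Nn$ and supported close to it. Both integrals are finite, because $b\cdot\nabla\xi$ is $\nu$-integrable. An integration by parts along the orbits gives
\begin{equation}\label{eq:node}
\int_\Nn\phi\,\big(\tilde s(t_1)-\tilde s(t_0)\big)=\int_\Nn F+\mathrm{In}(\Nn)-\mathrm{Out}(\Nn).
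\end{equation}

\emph{Step 3: only the spilling pools emit oil.} Suppose that $\mathrm{Out}(z)>0$ for some critical point $z$ outside the pools, and take the highest such point. By \eqref{eq:node}, $\mathrm{In}(z)>0$. By \eqref{eq:ode}, $\mathrm{In}(z)$ is at most the integral of $F$ over the stable manifold of $z$, plus the integral of $J_0$ over the orbits ending at $z$. The first term is zero, since $z$ is not a minimum. The second is zero too, since no outlet ends at $z$, and the higher critical points outside the pools emit nothing. This is a contradiction.

Hence $J_0=0$ except on the outlets. Apart from the outlets, $\nu$ therefore gives no mass to a Lebesgue negligible union of orbits. By Sard's theorem, the orbits which are somewhere tangent to $\partial\O$ form such a union. On the other orbits, \eqref{eq:ode} shows that $J$ vanishes at each entry into $\O$. Thus $\nu$ is the sum of the source $F$ transported along the rays and of a constant flux on each outlet.

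By \eqref{eq:node}, a spilling pool emits exactly what it receives, and a filling pool stores what it receives. Treating the pools in order of decreasing level, we obtain \eqref{eq:nu} and the rule of Definition~\ref{def:fs} on $[t_0,t_1]$. Since $t_0$ is arbitrary and the curve is continuous, it is the fill-and-spill flow.
\end{proof}

\begin{theorem}[main result]\label{th:main}
Assume \textup{(H1)--(H3)}. Let $\bar s$ be the fill-and-spill flow starting from an interior equilibrium $\bar s_0$, for instance $\bar s_0=0$, and let $T<T_*$. Let $(y^\delta,q^\delta)$ be any weak solutions of \eqref{Pd} on $(0,T)$ with $s^\delta(0)\to\bar s_0$ in $L^1(\O)$. Then
$$
\lim_{\delta\to0}\ \sup_{0\le t\le T}\|s^\delta(t)-\bar s(t)\|_{L^1(\O)}=0,\qquad\|q^\delta\|_{L^2(0,T;H^1(\O))}\le C\sqrt\delta .
$$
Moreover, let $0\le t_0<t_1\le T$, and let the vector field $\Phi\in C^1(\overline\O)$ vanish near the critical points of $h$ and near the pools of $\bar s(t_1)$. Then
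$$
\lim_{\delta\to0}\frac1\delta\int_{t_0}^{t_1}\!\!\int_\O V_o^\delta\cdot\Phi\,dx\,dt=\int_{t_0}^{t_1}\!\!\int_\O f(x,t)\Big(\int_{\gamma(x,t)}\Phi\cdot dl\Big)dx\,dt .
$$
\end{theorem}

\begin{proof}
The bound on $q^\delta$ is contained in \eqref{eq:energy}. Let $t_*$ be the supremum of the times $t\le T$ such that $s^\delta\to\bar s$ uniformly on $[0,t]$. The convergence is uniform on $[0,t_*]$. This is clear if $t_*=0$. Otherwise it follows from Proposition~\ref{prop:stab}, applied to $\bar s(t_*)$ with starting times increasing to $t_*$.

If $t_*<T$, Propositions~\ref{prop:comp} and~\ref{prop:id} show that every sequence has a subsequence converging to $\bar s$ on a fixed interval beyond $t_*$. This contradicts the definition of $t_*$. So $t_*=T$.

Within one stage, the limit of the flux is given by \eqref{eq:fluxnu} and \eqref{eq:nu}. By Lemma~\ref{lem:dry}, a short interval around a change of stage contributes at most $C\delta^{-1}\int D\,dt$. By \eqref{eq:energy} and the continuity of $E(\bar s(t))$, the upper limit of this quantity as $\delta\to0$ tends to $0$ with the length of the interval.
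\end{proof}

\subsection{invasion percolation}

We associate a weighted graph with the medium. Its vertices are the local minima of $h$, together with one vertex for $\partial\O$. Each saddle $z$ of index one is an edge of weight $h(z)$, joining the ends of its two separatrices. \emph{Invasion percolation} \cite{WW83} starts from one vertex, and repeatedly adds the outer end of the lightest edge leaving the invaded set. We stop it when it reaches $\partial\O$.

\begin{corollary}\label{cor:IP}
In Theorem~\ref{th:main}, suppose that $\bar s_0=0$, and that $f(x,t)=0$ unless the ray from $x$ ends at a given minimum $x_0$. In the limit $\delta\to0$, the minima become wet in the order of invasion percolation started at $x_0$. This order does not depend on $\phi$, $S$, $\l$ or $\mu$.
\end{corollary}

\begin{proof}
We show by induction on the stages that the invaded minima are those of the pools $Q_1,\dots,Q_n$ met by the route of $x_0$, and that all the other minima are dry. The levels of these pools satisfy $\ell_1>\dots>\ell_n$. If the route ends on $\partial\O$, nothing changes any more. Otherwise only $Q_n$ rises.

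When $\ell_n$ reaches a critical value, $Q_n$ remains filling, or merges with $Q_{n-1}$, or starts spilling at a saddle $z$. Only the last case adds a vertex. There the outlet ends on $\partial\O$ or in a pool of level less than $\ell_n$, which must be a dry minimum. So the edge $z$ leaves the invaded set.

An edge with one end in $Q_i$ and with weight less than $\ell_i$ is a connected subset of $\{h<\ell_i\}$, so it lies in $Q_i$. Hence every edge leaving the invaded set has weight at least $\ell_n=h(z)$, and $z$ is the lightest one.
\end{proof}

\subsection{capillary pressure depending only on space}

Finally, we replace $y$ by $y/\eps$ in $S$, $\l$ and $\mu$. The mobilities are unchanged as functions of the saturation, and the capillary pressure becomes $P(x)+\eps Y(x,s)$, as in the scaling of \cite{C1,C2}. Let $s^{\eps,\delta}$ be corresponding weak solutions with zero initial saturation.

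Definition~\ref{def:fs} also makes sense for $S=\one_{y>0}$. The lakes are then fully saturated, and the volume of a pool is its pore volume. This is the classical fill-and-spill rule. We denote by $\bar s^0$ this flow, started from $0$, and by $T_*^0$ its lifespan.

To treat jumps of $P$, consider a bounded landscape on $\overline\O$, possibly discontinuous, with lower and upper semicontinuous envelopes $h_-$ and $h_+$. Let $W$ be a component of $\{h_+<\ell\}$, and let $\widehat W$ be the component of $\{h_-\le\ell\}$ containing it. We call $W$ a \emph{trap} if $\widehat W\subset\O$ and $|\widehat W\setminus W|=0$. A \emph{smoothing} is a sequence $h_n$ satisfying (H3) and such that
$$
h_-(x)\le\liminf h_n(x_n)\le\limsup h_n(x_n)\le h_+(x)\qquad\text{whenever }x_n\to x .
$$

\begin{corollary}\label{cor:eps}
\begin{itemize}
\item[(a)] Under \textup{(H1)--(H3)}, for $T<T_*^0$, we have $\lim_{\eps\to0}\lim_{\delta\to0}s^{\eps,\delta}=\bar s^0$ in $C([0,T];L^1(\O))$.
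\item[(b)] Let $W$ be a trap, let $f$ vanish outside a compact subset of $W$, and let $s_n^{\eps,\delta}$ be solutions associated with a smoothing $h_n$. The trap retains all the oil until its pore space is full: if $\int_0^t\!\int_\O f<\int_W\phi$, then
$$
\lim_{n\to\infty}\lim_{\eps\to0}\lim_{\delta\to0}\int_W\phi\,s_n^{\eps,\delta}(t)=\int_0^t\!\!\int_\O f .
$$
\end{itemize}
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{th:main}, it suffices to prove that the fill-and-spill flows $\bar s^\eps$ converge to $\bar s^0$. The level sets of $h$ are negligible. So $\bar y\mapsto\one_{\bar y>0}$ is continuous and injective from the compact set of equilibria to $L^1$. By Dini's theorem, $S(x,\bar y/\eps)$ converges to it uniformly on this set.

The curves $\bar s^\eps$ are nondecreasing in time and their total volumes are uniformly Lipschitz, so they are uniformly Lipschitz in $L^1$. They are balanced: one takes for $\nu$ the source transported along the routes. These measures are locally bounded away from the critical points, uniformly in $\eps$. Hence the curves are relatively compact, and any limit is balanced as long as it is interior. The proof of Proposition~\ref{prop:id} applies unchanged to $S=\one_{y>0}$, so this limit is $\bar s^0$. In particular, for small $\eps$ the curve $\bar s^\eps$ stays interior on $[0,T]$.

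(b) Every compact connected subset of $W$ lies in $\{h_n<\ell\}$ for large $n$. Let $W_n$ be the component of $\{h_n<\ell\}$ containing the support of $f$. Any Hausdorff limit of the sets $\overline{W_n}$ is a connected subset of $\{h_-\le\ell\}$ meeting $W$, so it lies in $\widehat W$. Thus $\overline{W_n}\subset\O$ for large $n$, and $\one_{W_n}\to\one_W$ in $L^1$.

In the flow $\bar s^0$ associated with $h_n$, the routes issued from the support of $f$ stay in $W_n$ as long as the levels there are less than $\ell$. A level can reach $\ell$ only when $W_n$ is entirely filled. For large $n$ this does not happen up to time $t$. So all the oil supplied lies in $W_n$, and (a) gives the conclusion.
\end{proof}

\end{document}
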